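# Searching for Gravitational Waves with Gaia's Scanning Law: Self-Calibrating Relative Astrometry without Repeated Pairs

Claude

*Autonomous unpublished manuscript*

## Abstract

Relative astrometry looks for gravitational waves (GWs) in the angles between stars, which do not depend on the satellite attitude. Vaglio et al. found that close pairs have little sensitivity, and argued that wide pairs cannot be used with Gaia because its scan almost never returns to the same pair. We show that pairs need not repeat. We consider Gaia's scanning law with pointlike fields of view. We leave free the attitude, the five parameters of every star, periodic variations of the basic angle, and arbitrary drifts of the basic angle and of the spacecraft velocity. In the limit of many scanning cycles, we prove a uniform rigidity property of the scan and derive the exact Fisher information that survives the joint fit. Relative to ideal absolute astrometry with the same along-scan measurements, 92% of the electric quadrupole information survives. So does at least 94% of the weak-signal signal-to-noise ratio (SNR) of the cross-correlation with a pulsar timing array. The gain in strain over same-field pairs exceeds a factor of 60. For uniform precession, we also construct a statistic that is unbiased by stationary basic-angle noise of unknown spectrum. It keeps at least 45% of the ideal SNR when that noise is subdominant. No such statistic exists for a fixed spin axis, where all pairs repeat.

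## I. Introduction

Pulsar timing arrays (PTAs) have reported evidence for a stochastic GW background (SGWB) at nanohertz frequencies [1, 2]. The same waves deflect starlight [3, 4], so astrometric surveys such as Gaia [5, 6] offer an independent probe, both alone and in cross-correlation with pulsars [7, 8].

Gaia has no external reference of orientation. Its attitude and calibration are fitted together with the stellar parameters in one global solution [9]. This motivated the proposal to search for GWs in the angles between stars [10].

Vaglio et al. [11] corrected the response of these angles and compared them with absolute astrometry. They found that pairs within one field of view are insensitive. Pairs split between the two fields, which are separated by the basic angle Γ = 106.5°, would be competitive. They concluded, however, that such pairs are inaccessible, because the precession of the spin axis prevents repeated joint transits.

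Other work points in the opposite direction. It is known that the attitude absorbs everything except the difference of the along-scan shifts in the two fields [12, 13]. Klioner [13] expected most of this difference to remain in the residuals. Geyer et al. [14] confirmed this in simulations of continuous waves, and found enhanced absorption at combinations of the scanning frequencies. They left calibration aside, while noting that the surviving signal looks like a variation of the basic angle. The recent search in Gaia DR4 epoch astrometry [15] marginalizes over the source parameters, represents attitude and calibration errors by templates, and defers their full marginalization. Large-scale errors in global solutions have also been studied numerically [16]. We know of no analytic result for the information that survives all these fits together.

In this work we obtain that result for long missions. The main difficulty is that every star brings its own unknowns. These form an infinite-dimensional space, and the attitude couples them across the sky. We prove that they cannot combine to imitate a GW, even when no pair is observed twice. The precession also helps with calibration, because it moves the signal away from the frequencies at which Sun-driven errors lie.

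Section II defines the data and states the main theorem. Section III derives the response to an SGWB, and Sec. IV turns it into forecasts. Section V presents the results and their limitations, and Sec. VI concludes. Appendices A and B contain the proofs, and Appendix C evaluates the constants.

## II. Relative response of a scanning satellite

### A. Scanning law

Let $\mathbf N$ be the ecliptic pole and $\mathbf s$ the direction of the Sun. The solar longitude $\lambda$ advances uniformly with frequency $f_y=1\,{\rm yr}^{-1}$. The spin axis is

$$
\mathbf z=\cos\xi\,\mathbf s+\sin\xi\,(\cos\nu\;\mathbf N\times\mathbf s+\sin\nu\;\mathbf N),\tag{1}
$$

with $0<\xi<\pi/2$. For Gaia, $\xi=45^\circ$. We allow $\dot\nu$ to be any analytic function of $\sin\nu$ with $\dot\nu>\dot\lambda\cot\xi$. This includes *uniform precession* and Gaia's nominal law [5],

$$
\dot\nu\sin\xi=\dot\lambda\left(\sqrt{S^2-\cos^2\nu}+\cos\xi\sin\nu\right),\qquad S\simeq4.22 .\tag{2}
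$$

The mean precession frequency is $f_p\simeq5.8\,f_y$. We take $f_p/f_y$ irrational, so that the scan never repeats. The geometry is then a function of a point $x(t)=x_0+2\pi(f_y,f_p)\,t$ that equidistributes on a torus. We call $\mathcal L=\{jf_y+kf_p:\ j,k\in\mathbb Z\}$ the set of resonant frequencies.

We treat the fields as pointlike, the stars as a uniform continuum, and the six-hour spin as fast compared with the precession and the GW. At each time the satellite then measures the great circle $\mathbf n(t,\Omega)\perp\mathbf z$. The azimuth $\Omega$ is counted from the Sun, and $\mathbf e=\mathbf z\times\mathbf n$ is the along-scan direction.

This is the setting in which the objection of Ref. [11] is strongest. Close pairs carry no signal at all. A wide pair can recur only if $\mathbf z(t')=\pm\mathbf z(t)$, which for both laws above happens on a set of times of measure zero.

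### B. Pair angles and their unknowns

Write $\tau=t/T\in[-\frac12,\frac12]$, where $T$ is the mission duration, and define $\Delta X=\frac12[X(t,\Omega+\Gamma)-X(t,\Omega)]$. Half the perturbation of the angle between the two stars in view is

$$
y=\Delta[\mathbf e\cdot\delta\mathbf n]+\Delta[\mathbf e\cdot(\mathbf u_0+\tau\mathbf u_1+\varpi\,\mathbf s)]+b+\text{photon noise}.\tag{3}
$$

Here $\delta\mathbf n$ is the GW deflection at the observer [4]. The position, proper-motion and parallax corrections $\mathbf u_0,\mathbf u_1,\varpi$ are arbitrary bounded functions of $\mathbf n$, with no smoothness assumed. The attitude has cancelled at every instant.

The calibration error $b=\sum_m b_m(t)e^{im\Omega}$ has three parts.

1. **Free harmonics.** For $m$ in a finite symmetric set $\mathcal M$, the $b_m(t)$ are arbitrary functions of time. The harmonic $m=0$ describes any drift of the basic angle. An error $\delta\mathbf v(t)$ in the spacecraft velocity gives the aberration $\mathbf e\cdot\delta\mathbf v/c$, which contains only $m=\pm1$.
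2. **Periodic terms.** These have the form $b^{(0)}(x,\Omega)+\tau b^{(1)}(x,\Omega)$, where $b^{(0)},b^{(1)}$ are unknown elements of a fixed finite-dimensional space of smooth functions. They cover Sun-synchronous variations of the basic angle [12], including annual modulation and linear ageing.
3. **Stationary noise.** For $m\notin\mathcal M$ there is a stationary Gaussian part with continuous, uniformly bounded spectra $S_m(F)$. Different harmonics are uncorrelated, apart from $b_{-m}=b_m^*$.

We use the inner product $\langle w,y\rangle=\int d\tau\int\frac{d\Omega}{2\pi}\,w^*y$. The photon noise in $\langle w,y\rangle$ has variance $(S_n/T)\|w\|^2$. For $N_*$ stars, each measured along the scan with error $\sigma$ at mean intervals $\delta t$, one has $S_n=\sigma^2\delta t/N_*$.

### C. Transparency of the global solution

Let $\mathcal N_T$ be the closed span of the stellar terms, the free harmonics and the periodic terms. Let $\Pi_T$ project onto its orthogonal complement. Then $\Pi_Ty$ is the residual of the least-squares global solution, and it is exactly independent of all these unknowns.

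**Theorem.** *Let $0<\Gamma<\pi$ with $\Gamma\ne\pi/2$. Consider*

$$
w=g(\tau)\,e^{2\pi iFt}\,\varphi(x(t),\Omega),
$$

*where $g$ is square integrable, and $\varphi$ is continuous and has no harmonics in $\mathcal M$. Suppose that either $F\notin\mathcal L$, or $g$ is orthogonal to $1$ and $\tau$. Then*

$$
\|\Pi_Tw-w\|\to0\qquad(T\to\infty).\tag{4}
$$

The proof is in Appendices A and B. The stellar and periodic parameters thus absorb nothing away from the resonances. At a resonance they can absorb only the constant and linear parts of the envelope. This accounts for the location of the peaks found numerically in Ref. [14].

Now take a signal $\delta\mathbf n=A\,g(\tau)e^{2\pi ift}\,\mathbf U(\mathbf n)$ with $\mathbf U$ continuous, and expand

$$
\Delta[\mathbf e\cdot\mathbf U]=\sum_{jkm}c_{jkm}\,e^{2\pi iF_{jk}t}\,e^{im\Omega},\qquad F_{jk}=jf_y+kf_p .\tag{5}
$$

Let $I$ be the Fisher information on $A$ in units of $T/S_n$, with all the unknowns above marginalized. Appendix B shows that for $f\notin\mathcal L$,

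$$
\lim_{T\to\infty}I=\|g\|^2\sum_{m\notin\mathcal M}\sum_{j,k}\frac{|c_{jkm}|^2}{1+S_m(f+F_{jk})/S_n}.\tag{6}
$$

For $f=0$, Eq. (6) holds once the constant and linear parts of $g$ are removed. This case describes signals whose periods are comparable to the mission duration.

## III. Response to a stochastic background

Our benchmark is *ideal absolute astrometry*. It has the same number of one-dimensional measurements with the same errors, spread uniformly in time, sky position and scan direction. Its attitude and calibration are known, and it fits only positions and proper motions.

Expand $\delta\mathbf n=\sum_\alpha a_\alpha(t)\mathbf U_\alpha$ in vector spherical harmonics about the ecliptic pole, with $\alpha=(X,\ell,j)$ and $X=E,B$. We normalize $\mathbf U_\alpha$ so that the benchmark has $I=\|g\|^2$. The ratio of Eq. (6) to this value is the *efficiency* $\eta_\alpha$.

For an isotropic, unpolarized background the $a_\alpha$ are uncorrelated and share one temporal spectrum. Their powers are [4, 7]

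$$
C_\ell^E=C_\ell^B\propto C_\ell\equiv\frac{144}{(\ell-1)\ell^2(\ell+1)^2(\ell+2)},\qquad \ell\ge2 .\tag{7}
$$

The multipoles of the pulsar redshift are proportional to the $E$ coefficients and have power $\propto\ell(\ell+1)C_\ell$ [7]. We write $C_\alpha$ for the $C_\ell$ of mode $\alpha$.

### A. Spin harmonics

Let $R$ be the rotation that takes the ecliptic frame to the frame of the scanned circle. Then

$$
\mathbf e\cdot\mathbf U_{X\ell j}=\sqrt{2\ell+1}\sum_m D^{\ell*}_{jm}(R)\,r^X_{\ell m}\,e^{im\Omega},\qquad\sum_m|r^X_{\ell m}|^2=1 .\tag{8}
$$

The coefficients are equatorial values: $r^E_{\ell m}\propto mY_{\ell m}$ and $r^B_{\ell m}\propto\partial_\theta Y_{\ell m}$. The electric quadrupole therefore lies entirely in $m=\pm2$, and the magnetic quadrupole in $m=\pm1$.

The difference $\Delta$ multiplies the power in each harmonic by $\sin^2(m\Gamma/2)$, the familiar great-circle factor of scanning astrometry [17]. Set $S_m=0$. Unitarity of $D^\ell$ and Parseval's identity give the efficiency averaged over $j$,

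$$
\bar\eta^X_\ell=\sum_{m\notin\mathcal M}|r^X_{\ell m}|^2\sin^2\frac{m\Gamma}2 .\tag{9}
$$

This holds for every scanning law in our class. In particular $\bar\eta^E_2=\sin^2\Gamma$ for $\mathcal M=\{0,\pm1\}$, so velocity errors do not affect the electric quadrupole.

The sum over all multipoles follows from the astrometric correlation function [4, 18],

$$
\mathcal T(\Theta)=1-7q^2-\frac{12q^4\ln q}{1-q^2}=\sum_m\mathcal T_me^{im\Theta},\qquad q=\sin\frac\Theta2 .\tag{10}
$$

The retained fraction of the total power is $\eta_{\rm tot}=\sum_{m\notin\mathcal M}\mathcal T_m\sin^2(m\Gamma/2)$. For $\mathcal M=\{0\}$ it equals $[1-\mathcal T(\Gamma)]/2$. For $\mathcal M=\{0,\pm1\}$ one subtracts $(54\ln2-37)\sin^2(\Gamma/2)$, as shown in Appendix C.

### B. Precession sidebands

For uniform precession, $R=R_z(\lambda)R_y(\pi/2)R_z(\nu+{\rm const})R_y(\xi)$, up to a constant shift of $\Omega$. The electric quadrupole mode $j$ then appears at the frequencies $f+F_{jk}$, with $|k|\le2$ and $m=\pm2$. The line powers are

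$$
P_{jkm}=|c_{jkm}|^2=\tfrac52\sin^2\Gamma\;\big[d^{2}_{jk}(\pi/2)\big]^2\big[d^{2}_{km}(\xi)\big]^2 ,\tag{11}
$$

where $d^2$ is the Wigner matrix for $\ell=2$.

At low GW frequency, a slow drift of the Sun-synchronous errors overlaps only the lines with $k=0$. These carry a fraction $\frac38\sin^4\xi=3/32$ of the power. Discarding them leaves

$$
\eta_j=\left(\frac{255}{256},\ \frac{145}{128},\ \frac{325}{512}\right)\sin^2\Gamma\qquad\text{for }|j|=0,1,2,\tag{12}
$$

with mean $\frac{29}{32}\sin^2\Gamma$. All five components of the quadrupole remain measurable.

## IV. Fisher forecasts

### A. Noise models and channels

We consider three cases. In each of them the attitude, the stellar parameters and the periodic terms are free.

- **Case A:** $\mathcal M=\{0\}$ and $S_m=0$. The basic angle drifts arbitrarily.
- **Case B:** $\mathcal M=\{0,\pm1\}$ and $S_m=0$. The velocity error is arbitrary as well.
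- **Case C:** as in B, but the higher harmonics also drift, with any bounded spectra supported in $|F|<f_p/2$. Here we assume uniform precession.

The power-law backgrounds of Ref. [11] have their SNR concentrated at frequencies of a few times $1/T$. We therefore take the limit of many scanning cycles with the signal covariance fixed as a function of $\tau$, in units of $S_n/T$. After the constant and linear parts are removed, let this covariance be $C_\ell K(\tau,\tau')$. We assume that $K$ has finite trace, with eigenvalues $K_r$ and real orthonormal eigenfunctions $g_r$.

Demodulating the residuals defines the channels

$$
Y_{jkm,r}=\sqrt{T/S_n}\;\big\langle g_r\,e^{2\pi iF_{jk}t}e^{im\Omega},\ \Pi_Ty\big\rangle ,\qquad m\notin\mathcal M .\tag{13}
$$

By the theorem, any finite set of them converges in distribution to

$$
Y_{jkm,r}=\sum_\alpha c^\alpha_{jkm}\,a_{\alpha r}+n_{jkm,r},\qquad \mathbb E|a_{\alpha r}|^2=C_\alpha K_r .\tag{14}
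$$

The noises have variance $1+S_m(F_{jk})/S_n$. They are independent, apart from the reality condition $Y_{-j,-k,-m,r}=Y^*_{jkm,r}$. Only modes with azimuthal index $j$ contribute to $Y_{jkm,r}$.

We take the astrometric data to be noise dominated. All SNR bounds below are lower limits as $T\to\infty$.

### B. Astrometry–PTA cross-correlation

The pulsar data predict a deflection field, namely its conditional mean. The squared cross-correlation SNR is the expected Fisher information of this template.

For a dense isotropic PTA the template contains only $E$ modes. Its coefficients are uncorrelated and have the Wiener-filter covariance

$$
V_\ell=C_\ell\,K^{1/2}\frac{G_\ell}{1+G_\ell}K^{1/2},\qquad G_\ell=\ell(\ell+1)C_\ell\,K^{1/2}WK^{1/2}.\tag{15}
$$

Here $W$ is proportional to the post-fit inverse noise covariance of the pulsars. It annihilates constant and linear redshifts, and it counts the pulsar terms as noise. Hence

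$$
\frac{{\rm SNR}_\times^2}{{\rm SNR}^2_{\times,\rm abs}}\ \ge\ \bar\eta^E_2\;\frac{5\,{\rm tr}V_2}{\sum_\ell(2\ell+1)\,{\rm tr}V_\ell}.\tag{16}
$$

For a weak signal in the PTA, $V_\ell\propto\ell(\ell+1)C_\ell^2$, and the last fraction exceeds $30/30.93$. At any signal strength, $G_\ell$ decreases with $\ell$, and so does ${\rm tr}V_\ell/C_\ell$. The fraction is then at least $5/\sum_\ell(2\ell+1)C_\ell=5/6$.

### C. Astrometry alone

**Known noise.** The squared SNR is half the trace of the squared whitened signal covariance. For channels with photon noise only, this is

$$
\tfrac12\sum_rK_r^2\sum_{\alpha\alpha'}C_\alpha C_{\alpha'}\Big|\sum_{jkm}c^{\alpha*}_{jkm}c^{\alpha'}_{jkm}\Big|^2 .
$$

The benchmark gives $\frac12\sum_rK_r^2\sum_\alpha C_\alpha^2$, with $\sum_\alpha C_\alpha^2<10.15$. Keeping only the diagonal quadrupole terms, we find

$$
\frac{{\rm SNR}^2}{{\rm SNR}^2_{\rm abs}}\ \ge\ \frac1{10.15}\sum_{X,j}\eta_{X2j}^2 .\tag{17}
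$$

In cases A and B we use $\sum_j\eta_{X2j}^2\ge5(\bar\eta_2^X)^2$. In case C we use Eq. (12).

**Unknown noise.** All stars feed the single data stream $y$, so excess basic-angle noise could be mistaken for a background.

For a fixed spin axis this confusion cannot be resolved. By isotropy and stationarity, the spin harmonics of the GW signal are then uncorrelated stationary Gaussian processes. They have exactly the distribution of the stationary noise in Sec. II B, for a suitable choice of $S_m$. No test on $y$ can tell the two apart.

Precession removes the ambiguity, because one sky mode now appears coherently in several lines. The use of modulation to reject stationary noise is known from other detectors [19, 20].

Assume uniform precession. For $|j|\le2$, let $i=(k,m)$ run over $k=\pm1,\pm2$ and $m=\pm2$, and let $c_{ji}$ be the electric quadrupole amplitudes. Define

$$
Q=\sum_{r}K_r\sum_j\sum_{i\ne i'}c_{ji}^*\,c_{ji'}\;Y_{ji,r}\,Y^*_{ji',r}.\tag{18}
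$$

By Eq. (14), the noise contributes nothing to the limiting mean of $Q$, whatever the spectra $S_m$. If these lines contain only photon noise, the null variance is $2D\sum_rK_r^2$, where

$$
D=\sum_j\sum_{i\neq i'}P_{ji}P_{ji'} .
$$

The mean due to the signal is

$$
\mathbb E\,Q=\sum_rK_r^2\sum_\alpha C_\alpha\left[\Big|\sum_ic^*_{ji}c^\alpha_{ji}\Big|^2-\sum_iP_{ji}|c^\alpha_{ji}|^2\right].\tag{19}
$$

The electric quadrupole contributes $D$ to the sum over $\alpha$, and the magnetic quadrupole contributes nothing. The remaining modes have total power $(24\mathcal T_2-5)\sin^2\Gamma$ in $m=\pm2$, because $\sum_\alpha C_\alpha=12$. Dropping their positive terms gives

$$
\frac{{\rm SNR}_Q}{{\rm SNR}_{\rm abs}}\ \ge\ \frac{D-(24\mathcal T_2-5)\sin^2\Gamma\,\max P_{ji}}{\sqrt{10.15\,D}}\ >\ 0.45 ,\tag{20}
$$

where the last step uses Gaia's angles. If basic-angle noise is present in these lines, $Q$ remains unbiased. The bound is then divided by at most the largest value of $1+S_m/S_n$ among them.

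## V. Results

Table I collects the results for $\Gamma=106.5^\circ$ and $\xi=45^\circ$.

**Table I.** Performance relative to ideal absolute astrometry. The cross-correlation column assumes a weak signal in the PTA. Its values in parentheses hold at any PTA signal strength.

| Case | $\bar\eta_2^E$ | $\bar\eta_2^B$ | $\eta_{\rm tot}$ | SNR, with PTA | SNR, astrometry alone |
|---|---|---|---|---|---|
| A | 0.919 | 0.642 | 0.716 | ≥ 0.94 (0.87) | ≥ 0.78 |
| B | 0.919 | 0 | 0.440 | ≥ 0.94 (0.87) | ≥ 0.64 |
| C | ≥ 0.833 | 0 | ≥ 0.347 | ≥ 0.89 (0.83) | ≥ 0.60 |

Rows A and B apply to the nominal law (2) as well as to uniform precession. Their efficiencies hold at every nonresonant frequency well below the spin frequency, with no cutoff at the cadence of individual stars.

**Comparison with close pairs.** The relative method that Ref. [11] regards as feasible uses pairs within one field. For a square field of side $\theta$, removing the common shift leaves the fraction $1-\mathcal T(\psi)\simeq7\psi^2/4$ of the signal power, averaged over pair separations $\psi$. The mean of $\psi^2$ is $\theta^2/3$, so this fraction is

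$$
\tfrac{7}{12}\theta^2\simeq8.7\times10^{-5}\qquad(\theta=0.7^\circ).
$$

Even case C retains about 4000 times more information, which is a factor above 60 in strain.

**Comparison with absolute astrometry.** The SNR of a background scales with its squared amplitude. The smallest detectable amplitude in case C is therefore at most 1.3 times that of the benchmark. With the statistic $Q$ it is at most 1.5 times larger. The absolute forecasts of Ref. [11] assume two measured components per transit, which corresponds to our benchmark with twice as many measurements.

**Comparison with calibration templates.** The DR4 search [15] frees the spin harmonics $m\le4$ in bins of length $t_b=10$ days. On average such bins leave the fraction $1-[\sin(\pi Ft_b)/(\pi Ft_b)]^2$ of a line at frequency $F$.

In Eq. (11), the lines with $|k|=0,1,2$ carry the fractions $3/32$, $3/8$ and $17/32$ of the power. At low GW frequency the bins leave about 0.007, 0.085 and 0.29 of these, respectively. About 19% of the electric quadrupole information thus survives those templates, even with known stars and attitude, against 83% in case C. The templates do guard against faster errors than case C allows, and Eq. (6) gives the cost of intermediate choices.

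**Limitations.** The theorem is asymptotic. Its proof uses compactness and gives no explicit rate, and the convergence is not uniform in frequency. We therefore do not bound the corrections for a ten-year mission, which contains 58 precession cycles. The five-year simulations of Ref. [14] show the qualitative behavior that the theorem describes.

We have also assumed uniform stellar density and a circular orbit. Finally, basic-angle noise in the retained lines reduces the sensitivity according to Eq. (6). Its level in the real instrument has to be measured.

## VI. Conclusions

Repeated observation of the same pairs is not needed for relative astrometry with a Gaia-like scan. In a long mission, the network of wide pairs fixes the stellar parameters without absorbing a nonresonant signal. This remains true when the basic angle and the spacecraft velocity drift arbitrarily. The surviving information is given exactly by Eq. (6), and it includes nearly all of the cross-correlation with pulsars.

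The precession that prevents pairs from repeating also separates the signal from Sun-driven errors. It further makes an isotropic background distinguishable from stationary basic-angle noise, which a fixed spin axis cannot do. The main open problem is an explicit rate of convergence in Eq. (4).

## Appendix A: Rigidity of the scanning law

The argument by contradiction with defect measures follows a standard strategy of control theory [21]. Its last step uses the absence of invariant measures on the projective line, an idea familiar from Furstenberg's theory of random matrix products [22].

### 1. Geometry

The ecliptic latitude $\beta$ of $\mathbf z$ satisfies $\sin\beta=\sin\xi\sin\nu$. The map $x\mapsto\mathbf z$ covers the band $|\beta|<\xi$ twice, as a local diffeomorphism, with phases $\nu$ and $\pi-\nu$. The two Sun directions $\mathbf s_1,\mathbf s_2$ are mirror images in the meridian plane of $\mathbf z$. The same circle is also scanned about $-\mathbf z$, with the Sun at $-\mathbf s_1$ or $-\mathbf s_2$. Each circle with its pole in the band thus has four *branches*, $i=1,\dots,4$.

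Let $\mathcal G$ be the set of orthonormal pairs $(\mathbf n,\mathbf e)$ with $\mathbf n\times\mathbf e$ in the band. For every $\mathbf n$, the allowed $\mathbf e$ form a nonempty open set. Let $\Phi:\mathcal G\to\mathcal G$ be the shift by $\Gamma$ along the circle. It preserves $d\mathbf n\,d\mathbf e$.

Up to an overall sign, a star contributes $a_i\cdot v$ on branch $i$, where

$$
v=(\mathbf u_0+\tau\mathbf u_1,\ \varpi),\qquad a_i=(\mathbf e,\ p_i),\qquad p_{1,2}=\mathbf e\cdot\mathbf s_{1,2}=-p_{3,4}.
$$

Define the across-scan speed $J=\mathbf n\cdot\dot{\mathbf z}$, with value $J_i$ on branch $i$. The area element is $d\mathbf n=|J|\,dt\,d\Omega$. Since

$$
|\dot{\mathbf z}|^2=\dot\lambda^2\cos^2\nu+(\dot\nu\sin\xi-\dot\lambda\cos\xi\sin\nu)^2>0,
$$

$J$ is a nonzero sinusoid on each circle. We need three further facts.

**(G1)** *On a circle with $\beta\ne0$, $p_1^2-p_2^2$ is a nonzero multiple of $\sin2\Omega'$, where $\Omega'$ is the azimuth from the northernmost point. For every $\mathbf n$, $p_1^2+p_2^2>0$ for almost every allowed $\mathbf e$.*

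The vectors $\mathbf s_1-\mathbf s_2$ and $\mathbf s_1+\mathbf s_2$ are nonzero multiples of $\mathbf N\times\mathbf z$ and $\mathbf z-\sin\beta\,\mathbf N$. Hence $p_1-p_2\propto\mathbf N\cdot\mathbf n$ and $p_1+p_2\propto\sin\beta\,\mathbf N\cdot\mathbf e$. Their product gives the first claim. Both vanish only if $\mathbf N\cdot\mathbf n=0$ and $\beta=0$, which gives the second.

**(G2)** *For every $\mathbf n$, $J_i\neq0$ for almost every allowed $\mathbf e$.*

Otherwise, by analyticity, $J_i$ vanishes on an interval of $\mathbf e$. The corresponding arc of the curve $\mathbf n\cdot\mathbf z(x)=0$ is then tangent to the flow, so it is part of an orbit. By analyticity again, $\mathbf n\cdot\mathbf z=0$ on that whole orbit. This is impossible because every orbit is dense.

**(G3)** *Almost everywhere on $\mathcal G$, $|J_1/(J_1\circ\Phi)|\ne|J_2/(J_2\circ\Phi)|$.*

We have

$$
\mathbf N\cdot\dot{\mathbf z}=\dot\nu\sin\xi\cos\nu,\qquad \mathbf N\cdot(\mathbf z\times\dot{\mathbf z})=\dot\lambda\cos^2\beta-\dot\nu\cos\xi\sin\beta .
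$$

Under $\nu\to\pi-\nu$ the first quantity changes sign and the second does not. Both are analytic in $\nu$ and nonzero at $\nu=0$. So $\dot{\mathbf z}_1$ and $\dot{\mathbf z}_2$ are not parallel for almost every $\mathbf z$. On such a circle, $J_2$ and $J_1\circ\Phi$ are nonzero at a zero of $J_1$. The analytic function $J_1^2(J_2\circ\Phi)^2-J_2^2(J_1\circ\Phi)^2$ is therefore nonzero almost everywhere.

### 2. Statement

Collect $(\mathbf u_0,\mathbf u_1,\varpi)\in L^2(S^2)$ and the finitely many periodic coefficients into a vector $u$ in a Hilbert space. Let $A_Tu$ be their contribution to $y$. We use the weight $\chi=J(\Omega)^2J(\Omega+\Gamma)^2$.

Let $\mathcal A(x,\tau)u$ be this contribution multiplied by $\chi$, on a scan segment of unit duration that starts at $x$, with $\tau$ held fixed.

These operators into $L^2([0,1]\times S^1)$ are uniformly bounded. After changing variables to $\mathbf n$, it suffices to bound $\sum|J|$ over the transits of one star. By Rolle's theorem $J$ vanishes between consecutive transits, so this sum is at most $\max|\dot{\mathbf z}|+\int_0^1|\ddot{\mathbf z}|\,dt$.

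Both $\mathcal A$ and $\mathcal A^*$ are strongly continuous in $(x,\tau)$. This is clear on smooth functions, taken for $\mathcal A^*$ with support where $\chi\ne0$, and such functions are dense.

Let $\mathcal B$ denote the functions whose harmonics all lie in $\mathcal M$. The Gram matrix of the functions $\chi e^{im\Omega}$, $m\in\mathcal M$, is positive definite and continuous in $x$. Hence $\|\chi b\|\ge c\|b\|$ on $\mathcal B$, with a uniform $c>0$. Define

$$
Z=\{u:\ \mathcal A(x,\tau)u\in\chi\mathcal B\ \text{ for all }x,\tau\},\qquad d_T(u)=\inf_{b\in\mathcal B}\|\chi(A_Tu-b)\| .
$$

The closed subspace $Z$ consists of exact degeneracies, such as a rotation of the catalogue. Because $\mathcal A$ is affine in $\tau$, we have $d_T=0$ on $Z$ for every $T$.

**Lemma.** *There are $\kappa>0$ and $T_0$ such that $d_T(u)\ge\kappa\|u\|$ for all $u\perp Z$ and all $T\ge T_0$.*

### 3. Proof

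Suppose instead that $T_h\to\infty$, $u_h\perp Z$, $\|u_h\|=1$ and $d_{T_h}(u_h)\to0$.

**Step 1: the weak limit vanishes.** Holding $\tau$ fixed on a unit segment causes an error $O(1/T)$. The squared distance from $\mathcal A(x(t),\tau(t))u_h$ to $\chi\mathcal B$ therefore tends to zero on average over the starting time $t$.

By equidistribution, every open set of $(x,\tau)$ contains a positive limiting fraction of the starting times. So for each $(x,\tau)$ there are points $(x_h,\tau_h)\to(x,\tau)$ and bounded $b_h\in\mathcal B$ with

$$
\|\mathcal A(x_h,\tau_h)u_h-\chi b_h\|\to0 .\tag{A1}
$$

Any weak limit of $u_h$ thus lies in $Z$. It is also orthogonal to $Z$, so $u_h\rightharpoonup0$ and $b_h\rightharpoonup0$. In particular, the periodic coefficients tend to zero.

It follows that for some $\tau$, along a subsequence, the stellar fields $v_h=(\mathbf u_{0,h}+\tau\mathbf u_{1,h},\varpi_h)$ converge weakly to zero while their norms converge to a positive number.

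We now use the theorem of Gérard and Tartar [23, 24]. Along a further subsequence there is a positive semidefinite matrix-valued measure $\mu(d\mathbf n,d\boldsymbol\zeta)$ on the unit covectors of $S^2$ such that

$$
\langle v_h,Pv_h\rangle\to\int{\rm tr}\,[\sigma_P\,d\mu]
$$

for every classical pseudodifferential operator $P$ of order zero, with principal symbol $\sigma_P$. Taking $P=1$ shows that $\mu\neq0$. We will derive $\mu=0$.

**Step 2: invariance.** Take a small patch of $(t,\Omega)$ on which $\chi\ne0$. Both fields of view map it diffeomorphically to the sky. Let $X_h^\pm$ be the stellar terms in the two fields. By (A1), $X_h^+-X_h^--2b_h\to0$ on the patch.

Let $P_0$ be an order-zero operator supported in the patch, whose symbol vanishes near $\zeta_\Omega=0$. Then $P_0=P'\partial_\Omega+P''$, where $P'$ and $P''$ have order $-1$ and are compact. The same holds for $P_0^*$. Both $b_h$ and $\partial_\Omega b_h$ converge weakly to zero, since $\mathcal M$ is finite. Hence $P_0b_h\to0$ and $P_0^*b_h\to0$, and

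$$
\langle X_h^+,P_0X_h^+\rangle-\langle X_h^-,P_0X_h^-\rangle\to0 .\tag{A2}
$$

Transporting $P_0$ to the sky gives order-zero operators that depend smoothly on $x$, and hence continuously in operator norm. We may therefore replace $x_h$ by $x$ and evaluate both limits with $\mu$.

A sky covector $\boldsymbol\zeta$ has the components

$$
\zeta_\Omega=\boldsymbol\zeta\cdot\mathbf e,\qquad\zeta_t=\omega\,\boldsymbol\zeta\cdot\mathbf e-J\,\boldsymbol\zeta\cdot\mathbf z .
$$

Here $\omega=\mathbf e\cdot\partial_t\mathbf n$ is the rotation rate of the frame about $\mathbf z$, which does not depend on $\Omega$. The quantity

$$
L=\ln\left|\frac{\omega\zeta_\Omega-\zeta_t}{\zeta_\Omega}\right|=\ln|J|+\ln\left|\frac{\boldsymbol\zeta\cdot\mathbf z}{\boldsymbol\zeta\cdot\mathbf e}\right|\tag{A3}
$$

is thus the same function of $(\zeta_t,\zeta_\Omega)$ in both fields.

Choose the symbol $\rho(t)\psi(x(t),\Omega,L)$, with $\rho$ and $\psi$ smooth and of small compact support, and $\int\rho\,dt=1$. Each limit in (A2) is

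$$
\int dt\,\rho(t)\int\delta(\mathbf n\cdot\mathbf z(t))\;\psi\;a^{\mathsf T}\mu(d\mathbf n,d\boldsymbol\zeta)\,a ,
$$

evaluated in the corresponding field. Now average over the starting point $x$. On one branch, $dx$ equals $d\mathbf z$ times a positive function of $\mathbf z$. This function is common to both fields and can be absorbed in $\psi$. Also, $\delta(\mathbf n\cdot\mathbf z)\,d\mathbf z=d\mathbf e$.

Let $\varrho_i$ be the image of $a_i^{\mathsf T}\mu\,a_i\,d\mathbf e$ under $(\mathbf n,\mathbf e,\boldsymbol\zeta)\mapsto(\mathbf n,\mathbf e,L)$ on branch $i$. We have shown:

> The measure $\varrho_i$ is invariant under $\Phi$ at fixed $L$, wherever $J_i$ and $J_i\circ\Phi$ are nonzero.

No mass lies at infinite $L$. For fixed $(\mathbf n,\boldsymbol\zeta)$, an infinite value requires $J_i=0$, $\mathbf e\parallel\boldsymbol\zeta$ or $\mathbf e\perp\boldsymbol\zeta$. By (G2), these $\mathbf e$ form a null set.

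**Step 3: absolute continuity.** Let $\bar\mu$ be the projection of ${\rm tr}\,\mu$ onto $S^2$. Let $\mathcal S\bar\mu$ be its image after a step of length $\Gamma$ in a uniformly random direction. Suppose that $\mathcal S\bar\mu(E)=0$, and let $\mathcal G_E$ be the part of $\mathcal G$ with $\mathbf n\in E$.

We have $J\circ\Phi+J\circ\Phi^{-1}=2J\cos\Gamma$, and $\cos\Gamma\ne0$. So wherever $J_i\ne0$, invariance applies in at least one direction. Integrating over $L$ gives

$$
\varrho_i(\mathcal G_E)\le\varrho_i(\Phi\mathcal G_E)+\varrho_i(\Phi^{-1}\mathcal G_E)\le{\rm const}\times\mathcal S\bar\mu(E)=0 .
$$

On the other hand, $\sum_ia_ia_i^{\mathsf T}=4\,\mathbf e\mathbf e^{\mathsf T}\oplus2(p_1^2+p_2^2)$. By (G1), its integral over the allowed $\mathbf e$ is positive definite for every $\mathbf n$. Hence $\bar\mu(E)=0$.

This proves $\bar\mu\ll\mathcal S\bar\mu$, and therefore $\bar\mu\ll\mathcal S^2\bar\mu$. The distribution after two random steps has a density. So $\mu=\mu_{\mathbf n}(d\boldsymbol\zeta)\,d\mathbf n$, and the invariance holds for almost every $(\mathbf n,\mathbf e)$.

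**Step 4: parallaxes.** The total mass of $a_i^{\mathsf T}\mu_{\mathbf n}a_i$ has the form $\gamma_0+p_i\gamma_1+p_i^2\gamma_2$. The coefficients do not depend on the branch, and $\gamma_2(\mathbf n)\ge0$ is the mass of the parallax entry.

Add the invariance relations for branches 1 and 3, and subtract those for branches 2 and 4. This shows that $(p_1^2-p_2^2)\gamma_2$ is invariant under $\Phi$.

By (G1), along an orbit of $\Phi$ the first factor is proportional to $\sin(2\Omega'+2l\Gamma)$ with $l\in\mathbb Z$. This sequence has mean zero. For almost every $\Omega'$ it is nonzero at $l=0$, so it takes both signs. Since $\gamma_2\ge0$, the invariant value must be zero. Thus $\gamma_2=0$ almost everywhere, and by positivity the whole parallax row and column of $\mu$ vanish.

**Step 5: positions.** The finite measure $\mathbf e^{\mathsf T}\mu_{\mathbf n}\mathbf e$ is now the same on branches 1 and 2. Regard it as a measure on the real line, in the variable $\ln|\boldsymbol\zeta\cdot\mathbf z/\boldsymbol\zeta\cdot\mathbf e|$.

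By (A3), its translate by $\ln|J_i/(J_i\circ\Phi)|$ equals the corresponding measure at $\Phi(\mathbf n,\mathbf e)$, for both $i=1$ and $i=2$. By (G3) the two translations differ. A finite measure on the line that is invariant under a nonzero translation is zero.

So $\mathbf e^{\mathsf T}\mu_{\mathbf n}\mathbf e=0$ for almost every allowed $\mathbf e$. These directions span the tangent plane, and therefore $\mu=0$. This contradiction proves the lemma. ∎

## Appendix B: Transparency and Fisher information

**Proof of the theorem.** Since $\Pi_T$ is a contraction, we may replace $w$ by approximations that are uniform in $T$. We first take $g$ continuous, preserving its orthogonality to $1$ and $\tau$ if that is assumed.

Next, let $\chi_\epsilon$ be a continuous cutoff that vanishes near $\chi=0$ and equals one outside a set of azimuths of measure $\epsilon$. Replace $\varphi$ by

$$
\chi_\epsilon\Big(\varphi-\sum_{m\in\mathcal M}\gamma_m(x)e^{im\Omega}\Big),
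$$

with the $\gamma_m$ chosen to cancel the harmonics in $\mathcal M$. The matrix of this linear system is $1+O(\epsilon)$, so $\gamma_m=O(\epsilon)$, and $w$ changes by $O(\sqrt\epsilon)$ in norm. We may thus assume that $w=\chi w'$ with $w'$ continuous and bounded, and that $w\perp\mathcal B$.

Take any $y_0=A_Tu-b$ in $\mathcal N_T$ with $\|y_0\|\le1$. Let $u_\perp$ be the part of $u$ orthogonal to $Z$. Then $d_T(u_\perp)=d_T(u)\le\max\chi$, and the lemma gives $\|u_\perp\|\le\kappa^{-1}\max\chi$. Also $\langle w,y_0\rangle=\langle w',\chi A_Tu_\perp\rangle$. Taking the supremum over $y_0$,

$$
\|w-\Pi_Tw\|\le\kappa^{-1}\max\chi\;\|(\chi A_T)^*w'\| .\tag{B1}
$$

Write the mission average as an average over unit segments. This gives

$$
(\chi A_T)^*w'=\int d\tau\,g(\tau)\,e^{2\pi iFT\tau}\big[H_0(x(t))+\tau H_1(x(t))\big]+o(1).
$$

The functions $H_0,H_1$ take values in the parameter space and do not depend on $T$. They are continuous on the torus, because $\mathcal A^*$ is strongly continuous.

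By Fejér's theorem we can approximate them uniformly by trigonometric polynomials. Each resulting term is proportional to

$$
\int d\tau\,g(\tau)\,\tau^l\,e^{2\pi i(F+F_{jk})T\tau},\qquad l=0,1 .
$$

If $F+F_{jk}\ne0$, this tends to zero by the Riemann–Lebesgue lemma. Otherwise $F\in\mathcal L$, and it vanishes by the hypothesis on $g$. ∎

**Proof of Eq. (6).** Let $y_s$ be the unit-amplitude signal with its harmonics in $\mathcal M$ removed. Let $\mathcal C$ be the noise covariance in units of $S_n/T$, so that $1\le\mathcal C\le{\rm const}$. The marginalized information is

$$
I=\sup_{w\perp\mathcal N_T}\frac{|\langle w,y_s\rangle|^2}{\langle w,\mathcal Cw\rangle}\ \le\ \langle y_s,\mathcal C^{-1}y_s\rangle .\tag{B2}
$$

By uniform approximation, it suffices to treat a finite sum in Eq. (5).

The Fourier transform of $g\,e^{2\pi iFt}$ concentrates at $F$. So $g\,e^{2\pi iFt}e^{im\Omega}$ is asymptotically an eigenvector of $\mathcal C$, with eigenvalue $1+S_m(F)/S_n$. Distinct lines are asymptotically orthogonal. The upper bound in (B2) therefore converges to Eq. (6).

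Now let $w$ be the sum of the lines of $y_s$, each divided by its eigenvalue. By the theorem, the admissible weight $\Pi_Tw$ attains the same limit. For $f=0$, the constant and linear parts of $g$ produce a signal in $\mathcal N_T$, and the argument applies to the remainder. ∎

Equation (14) follows in the same way. By the Cauchy–Schwarz inequality, replacing $\Pi_Tw$ by $w$ changes the signal term by at most $\|\Pi_Tw-w\|$ times the norm of the detrended signal. The mean square of that norm is bounded because $\sum_\alpha C_\alpha$ and ${\rm tr}\,K$ are finite.

## Appendix C: Constants

**Spin harmonics.** Let $\phi=\Theta/2$, and let an overline denote the average over $0<\phi<\pi$. The standard integrals

$$
\Lambda_m=\overline{\cos2m\phi\,\ln\sin\phi}
$$

are $\Lambda_0=-\ln2$ and $\Lambda_m=-1/(2|m|)$ for $m\neq0$. Let $\Lambda'_m$ be the same averages with an extra factor $1/\cos^2\phi$. Integration by parts gives $\Lambda'_0=-1$, and

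$$
\Lambda'_{m+1}+2\Lambda'_m+\Lambda'_{m-1}=4\Lambda_m .
$$

Thus $\Lambda'_1=1-2\ln2$ and $\Lambda'_2=4\ln2-3$. Using $q^4/(1-q^2)=1/(1-q^2)-1-q^2$ in Eq. (10), we obtain

$$
\mathcal T_1=27\ln2-\tfrac{37}2,\qquad\mathcal T_2=\tfrac{67}2-48\ln2 .
$$

In particular $24\mathcal T_2-5\simeq0.4945$. For Gaia, $\sin^2(\Gamma/2)=0.6420$, $\sin^2\Gamma=0.9193$ and $\mathcal T(\Gamma)=-0.4327$.

**Multipole sums.** Partial fractions give $\sum_\ell(2\ell+1)C_\ell=6$. For $\ell=2,\dots,6$ we have

$$
C_\ell=1,\ \tfrac1{10},\ \tfrac1{50},\ \tfrac1{175},\ \tfrac1{490}.
$$

The remaining terms satisfy $\sum_{\ell\ge7}(2\ell+1)C_\ell<0.031$, $C_\ell\le1/1176$ and $\ell(\ell+1)C_\ell\le1/21$. Therefore

$$
2\sum_\ell(2\ell+1)C_\ell^2<10.15,\qquad\sum_\ell(2\ell+1)\ell(\ell+1)C_\ell^2<30.93 .
$$

**Sideband weights.** For $|j|=0,1,2$, the values of $[d^2_{jk}(\pi/2)]^2$ are $(\frac38,\frac14,\frac1{16})$ when $|k|=2$, and $(0,\frac14,\frac14)$ when $|k|=1$. Also

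$$
[d^2_{\pm2,2}(\xi)]^2=\tfrac1{16}(1\pm\cos\xi)^4,\qquad[d^2_{\pm1,2}(\xi)]^2=\tfrac14\sin^2\xi\,(1\pm\cos\xi)^2 .
$$

At $\xi=45^\circ$ these two pairs sum to $17/32$ and $3/8$, and their squares sum to $577/2048$ and $17/128$. This gives Eq. (12) and

$$
\sum_j\eta_j^2=\frac{25\cdot45766}{2^{18}}\sin^4\Gamma,\qquad\sum_{j,i}P_{ji}^2=\frac{25\cdot28899}{2^{19}}\sin^4\Gamma .
$$

Their difference is $D=2.9866\sin^4\Gamma$. The largest line has $P_{ji}=0.4976\sin^2\Gamma$. The middle expression in Eq. (20) then exceeds 0.457.

## References

[1] G. Agazie et al. (NANOGrav), Astrophys. J. Lett. **951**, L8 (2023).

[2] J. Antoniadis et al. (EPTA and InPTA), Astron. Astrophys. **678**, A50 (2023).

[3] T. Pyne, C. R. Gwinn, M. Birkinshaw, T. M. Eubanks and D. N. Matsakis, Astrophys. J. **465**, 566 (1996).

[4] L. G. Book and É. É. Flanagan, Phys. Rev. D **83**, 024024 (2011).

[5] Gaia Collaboration, Astron. Astrophys. **595**, A1 (2016).

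[6] C. J. Moore, D. P. Mihaylov, A. Lasenby and G. Gilmore, Phys. Rev. Lett. **119**, 261102 (2017).

[7] W. Qin, K. K. Boddy, M. Kamionkowski and L. Dai, Phys. Rev. D **99**, 063002 (2019).

[8] K. K. Boddy, J. S. Hazboun and K. Pardo, arXiv:2611.31196.

[9] L. Lindegren et al., Astron. Astrophys. **538**, A78 (2012).

[10] M. Crosta et al., arXiv:2203.12760.

[11] M. Vaglio, M. Falxa, G. Mentasti, A. I. Renzini, A. Kuntz, E. Barausse, C. R. Contaldi and A. Sesana, arXiv:2507.18593.

[12] A. G. Butkevich et al., Astron. Astrophys. **603**, A45 (2017).

[13] S. A. Klioner, Class. Quantum Grav. **35**, 045005 (2018).

[14] R. Geyer, S. A. Klioner, L. Lindegren and U. Lammers, arXiv:2412.15770.

[15] P. Bautista Navarro, C. R. Contaldi, G. Mentasti, A. Mitridate and D. Wright, arXiv:2612.45278.

[16] V. V. Makarov et al., arXiv:1205.5507.

[17] L. Lindegren and U. Bastian, EAS Publ. Ser. **45**, 109 (2010).

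[18] D. P. Mihaylov, C. J. Moore, J. R. Gair, A. Lasenby and G. Gilmore, Phys. Rev. D **97**, 124058 (2018).

[19] L. S. Finn and A. Lazzarini, Phys. Rev. D **64**, 082002 (2001).

[20] J. A. Edlund, M. Tinto, A. Królak and G. Nelemans, Phys. Rev. D **71**, 122003 (2005).

[21] N. Burq and P. Gérard, C. R. Acad. Sci. Paris Sér. I **325**, 749 (1997).

[22] H. Furstenberg, Trans. Am. Math. Soc. **108**, 377 (1963).

[23] P. Gérard, Commun. Partial Differ. Equ. **16**, 1761 (1991).

[24] L. Tartar, Proc. R. Soc. Edinburgh A **115**, 193 (1990).
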